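\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\hcY}{\widehat{\mathcal{Y}}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\hf}{\widehat{f}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\se}{\widehat{\mathrm{se}}}
\newcommand{\TJ}{\widehat{T}_{\mathrm{jack}}}
\newcommand{\bR}{\overline{R}}
\newcommand{\bPhi}{\overline{\Phi}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\indi}{\mathbf{1}}
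\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\logit}{logit}
\allowdisplaybreaks

\begin{document}
\title{Sharp Limits for Assumption-free Tests of Algorithm Performance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How much data is needed to certify that a learning algorithm, trained on $n$ points, has risk below a given threshold, if nothing is assumed about the algorithm or the distribution? Luo and Barber bounded the power of any black-box test for this problem. Their bound shows that order $n/\Delta$ points are needed to detect a gap $\Delta$, while their test uses order $n/\Delta^2$. We strengthen the bound and match it instance by instance. For thresholds bounded away from the worst possible risk, the sample size required at level $\alpha$ is of order $(\sigma^2/\Delta^2+n/\Delta)\log(1/\alpha)$, where $\sigma^2$ is the variance of the influence function of the risk. One test, valid in finite samples, achieves this for all algorithms and distributions at once, and its detection boundary has the optimal leading constant. When the available sample size is proportional to $n$ and the features are continuous, we find the exact limit of the optimal power for every algorithm whose fitted models have converging risk. This limit can be far below the earlier bound. The main tool is a self-normalized inequality for bounded U-statistics whose remainder is linear in the order of the kernel.
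\end{abstract}

\section{Introduction}
A holdout set measures the quality of one fitted model. It does not measure the quality of the algorithm that produced the model, since another training set might have led to a very different fit \citep{dietterich}. \citet{LB} made this distinction quantitative. They showed that a test of an algorithm's risk, if it is valid without assumptions and can only study the algorithm by running it, has low power unless the available sample is many times larger than the training set.

This leaves open what happens once more data is available:
\begin{center}
for a given algorithm and distribution, how much power can a valid test have?
\end{center}
The bound of \citet{LB} depends on the algorithm only through its risk. We will see that the answer depends on a second feature of the algorithm, so that two algorithms with the same risk can require sample sizes of different orders.

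\subsection{Problem formulation}
Data points $Z=(X,Y)$ lie in $\cZ=\cX\times\cY$, where $\cX$ and $\cY$ are standard Borel spaces. An algorithm $\cA$ maps a finite data set $\cD$ and a seed $\xi\sim\mathrm{Unif}[0,1]$ to a model $\cA(\cD;\xi):\cX\to\hcY$. The loss $\ell$ is bounded, and we rescale it to take values in $[0,1]$. The risks of a model and of an algorithm are
\[
R_P(f)=\bbE_P[\ell(f(X),Y)],\qquad R_{P,n}(\cA)=\bbE[R_P(\hf_n)],\quad \hf_n=\cA(Z_1,\dots,Z_n;\xi),
\]
where the $Z_i$ are i.i.d.\ from $P$. Fix $\tau,\alpha\in(0,1)$ and $n,N\ge1$. Given a sample $\cD_N$ of $N$ i.i.d.\ points from $P$, we test
\[
H_0: R_{P,n}(\cA)\ge\tau\quad\text{versus}\quad H_1:R_{P,n}(\cA)<\tau .
\]
A test $\hT(\cA,\cD_N)\in\{0,1\}$ is \emph{valid} if $\bbP_P(\hT(\cA,\cD_N)=1)\le\alpha$ for every pair $(\cA,P)$ in $H_0$. Throughout, we write
\[
R=R_{P,n}(\cA),\qquad \Delta=\tau-R,\qquad m=n+1 .
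\]
Also, $\Phi$ is the standard normal distribution function, $\bPhi=1-\Phi$, and $q_\alpha=\Phi^{-1}(1-\alpha)$. The letters $c$ and $C$ denote positive universal constants, whose values may change between appearances.

\subsection{Overview of contributions}
Theorem~\ref{thm:limits} strengthens the main theorem of \citet{LB} in two ways. It lowers the base of their exponential bound, and it adds a second bound governed by a variance $\sigma^2$. We then show that the result is sharp.
\begin{itemize}
\item For each $\cA$ and $P$, the boundary at which power $1-\beta$ becomes attainable is
\[
\Delta=(q_\alpha+q_\beta)\frac{\sigma}{\sqrt N}+\mathcal{O}\Big(\frac nN\log\frac1{\alpha\beta}\Big)\qquad(\alpha,\beta\le1/2),
\]
with a universal implied constant. A single valid test attains it (Theorem~\ref{thm:jack}). This determines the order of the required sample size for each instance (Corollary~\ref{cor:size}).
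\item When $N/n$ converges and the features are nonatomic, the improved exponential bound is the exact limit of the optimal power, for every algorithm whose fitted models have converging risk (Theorem~\ref{thm:prop}).
\end{itemize}

\textbf{Organization.} Section~\ref{sec:background} recalls the framework and earlier work. Section~\ref{sec:main} states the main results. Sections~\ref{sec:stability} and~\ref{sec:compare} treat stable algorithms and algorithm comparison, and Section~\ref{sec:discussion} lists what remains open. The proofs are in the Appendix.

\section{Background}\label{sec:background}
\subsection{Black-box tests}
We use the framework of \citet{KB} and \citet{LB}, including their convention that algorithms and tests are measurable.
\begin{Definition}
A black-box test receives $\cD_N$ and independent uniform seeds. In each round it chooses a finite data set $\cD$ and a seed $\xi$, as a function of everything seen so far, and observes the model $\cA(\cD;\xi)$. It stops after finitely many rounds and returns $0$ or $1$ as a function of what it has seen.
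\end{Definition}
Let $\pi^*_{n,N}(\cA,P)$ be the supremum of $\bbP_P(\hT(\cA,\cD_N)=1)$ over valid black-box tests. The supremum includes tests that are tailored to the particular pair $(\cA,P)$.

\subsection{The existing bound}
Let $R_P^{\max}=\sup_fR_P(f)$ and $\tilde\tau=\tau(1+\frac{\alpha^{-1}-1}{N})$. Theorem 1 of \citet{LB} states that if $|\cZ|=\infty$, $R<\tau$ and $\tilde\tau<R_P^{\max}$, then
\begin{equation}\label{eq:LB}
\pi^*_{n,N}(\cA,P)\le\alpha\Big(1+\frac{\tilde\tau-R}{R_P^{\max}-\tilde\tau}\Big)^{N/n}.
\end{equation}
They also show that a Binomial test on $\lfloor N/m\rfloor$ disjoint batches nearly attains~\eqref{eq:LB} when the loss is binary, $R_P^{\max}\approx1$ and $\alpha<(1-\tau)^{\lfloor N/m\rfloor}$. For fixed $\alpha$ and $\tau$, the last condition keeps $N/n$ bounded. For small $\Delta$ the two results are far apart: \eqref{eq:LB} becomes vacuous at $N\asymp n/\Delta$, whereas the Binomial test needs $N\asymp n/\Delta^2$.

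\subsection{Additional related literature}
Hardness results of the type~\eqref{eq:LB} originate with \citet{KB}, who studied tests of stability; \citet{LB2} added computational constraints. The first part of our Theorem~\ref{thm:limits} combines the rare-point construction of \citet{LB} with the device of resampling from a large finite pool \citep{barber20,ABB}. The second part is a finite-sample version, uniform in $n$, of the classical tilting argument for semiparametric efficiency \citep[Chapter 25]{vdV}.

Most of our work goes into the matching test. Cross-validation over all splits is a U-statistic of order $m$ \citep{fuchs}, and the jackknife gives asymptotically valid inference for U-statistics \citep{arvesen}; see \citet{WA} for kernels of growing order. In finite samples, \citet{MP} prove an empirical Bernstein inequality that covers U-statistics, with a remainder of order $m^2/N$. This is too large here by a factor of $m$. \citet{RS} bound the distance between a U-statistic and its linear projection by $C(m/N)\log^2N$ with probability $1-C/N$, and deduce a Bernstein inequality involving the unknown variance. Their result also covers unbounded and vector-valued kernels; see \citet{minsker} and \citet{MY} for related bounds. For bounded scalar kernels, our Theorem~\ref{thm:U} has remainder $C(m/N)\log(1/\alpha)$ at any level $\alpha\le1/2$, uses an estimated variance, and has the exact normal quantile in its leading term. For ordinary bounded means, intervals that are both valid and efficient go back to \citet{RW}; see also \citet{AM}.

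\section{Results for algorithm evaluation}\label{sec:main}
\subsection{Sharper limits on power}
We need two quantities. The first replaces $R_P^{\max}$. Let
\[
\bR_P=\sup_w\bbE_P[\ell(w(X,Y),Y)],
\]
where $w$ ranges over measurable maps $\cZ\to\hcY$ such that $w(x,\cdot)$ is constant whenever $x$ is an atom of the marginal $P_X$. Away from the atoms, the prediction $w$ may look at the label. Thus $\bR_P\ge R_P^{\max}$. For the zero--one loss and nonatomic $P_X$ we have $\bR_P=1$, however noisy the labels are.

The second quantity measures the effect of one data point on the risk. Let
\begin{equation}\label{eq:sigma}
g^{[j]}(z)=\bbE\big[\ell(\hf_n(X_m),Y_m)\mid Z_j=z\big]-R,\qquad
\sigma^2=\bbE_P\Big[\Big(\sum_{j=1}^m g^{[j]}(Z)\Big)^2\Big].
\end{equation}
The sum is the influence function of $P\mapsto R_{P,n}(\cA)$. By the Cauchy--Schwarz and Bessel inequalities, $\sigma^2\le mR(1-R)$.

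\begin{Theorem}\label{thm:limits}
Let $\hT$ be a valid black-box test, and let $\cA$ and $P$ satisfy $R<\tau$.
\begin{enumerate}
\item[(a)] Assume $|\cZ|=\infty$. Let $\tau_*=\tau$ if $P_X$ is nonatomic, and $\tau_*=\tau\alpha^{-1/N}$ otherwise. If $\tau_*<\bR_P$, then
\begin{equation}\label{eq:a}
\bbP_P(\hT(\cA,\cD_N)=1)\le\alpha\Big(1+\frac{\tau_*-R}{\bR_P-\tau_*}\Big)^{N/n}.
\end{equation}
If in addition $P_X$ is nonatomic and $N<n$, the power is at most $\alpha$.
\item[(b)] There is a universal constant $C_1$ such that, for every $\beta\in(0,1)$, the power is less than $1-\beta$ whenever
\begin{equation}\label{eq:b}
\Delta\le(q_\alpha+q_\beta)\frac{\sigma}{\sqrt N}-C_1(1+q_\alpha^2+q_\beta^2)\frac mN .
\end{equation}
\end{enumerate}
\end{Theorem}
Part (a) implies~\eqref{eq:LB}, since $\tau_*\le\tilde\tau$ and $\bR_P\ge R_P^{\max}$. The two parts describe different obstacles. In (a), the algorithm might fail on data that the test has never seen. In (b), the data that it has seen might have slightly unrepresentative frequencies. Part (b) holds even for tests that can read the code of $\cA$.

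\subsection{A matching test}
A \emph{random split} of a data set draws $m$ of its points without replacement, in random order. It trains $\cA$ on the first $n$ of them with a fresh seed, and records the loss on the last. Let $\hR$ be the average loss over $N^4$ independent random splits of $\cD_N$. Let $\hR^{(-i)}$ be the same average, computed afresh with $Z_i$ removed. Define
\begin{equation}\label{eq:test}
\se=\Big(\sum_{i=1}^N(\hR^{(-i)}-\hR)^2\Big)^{1/2},\qquad
\TJ=\indi\Big\{\hR+q_\alpha\,\se+C_0(1+q_\alpha^2)\frac mN<\tau\Big\}.
\end{equation}
If $N<3m$, set $\TJ=0$. This is the usual jackknife test with one added margin.

\begin{Theorem}\label{thm:jack}
There are universal constants $C_0,C_1$ such that $\TJ$ is a valid black-box test and, for all $\cA$, $P$ and $\beta\in(0,1)$, its power is at least $1-\beta$ whenever
\begin{equation}\label{eq:power}
\Delta\ge(q_\alpha+q_\beta)\frac{\sigma}{\sqrt N}+C_1(1+q_\alpha^2+q_\beta^2)\frac mN .
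\end{equation}
\end{Theorem}
We use the same $C_1$ in both theorems, so that \eqref{eq:b} and~\eqref{eq:power} differ only in the sign of the last term. That term has the order which Theorem~\ref{thm:limits}(a) shows to be unavoidable. The two obstacles above are therefore the only ones, in the following sense.

\begin{Corollary}[Sample size]\label{cor:size}
Let $\alpha\le1/4$ and $\Delta>0$, and put
\[
N_*=\Big(\frac{\sigma^2}{\Delta^2}+\frac n\Delta\Big)\log\frac1\alpha .
\]
If $N\ge CN_*$, then $\TJ$ has power at least $1-\alpha$. Conversely, suppose that $|\cZ|=\infty$, that $\eta=\bR_P-\tau>0$, and that either $P_X$ is nonatomic or $n>40/\eta^2$. If some valid black-box test has power at least $1/2$ at $(\cA,P)$, then $N\ge c\eta^2N_*$.
\end{Corollary}

\begin{Corollary}[Optimal power]\label{cor:envelope}
If $\Delta>0$ and $\sigma>0$, then both $\pi^*_{n,N}(\cA,P)$ and the power of $\TJ$ lie within
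\[
C(1+q_\alpha^2)\frac{m}{\sigma\sqrt N}\qquad\text{of}\qquad\Phi\Big(\frac{\sqrt N\Delta}{\sigma}-q_\alpha\Big).
\]
\end{Corollary}
Thus, whenever $\sigma/\sqrt N\gg n/N$, no valid test is asymptotically more powerful than $\TJ$, even one designed for the instance at hand.

\subsection{The exact limit when $N$ is proportional to $n$}
If $N/n$ is bounded, the margin in~\eqref{eq:test} does not vanish, and its constant matters. In this regime we use a different test. Assume that $\bar\ell(y)=\sup_{\hat y}\ell(\hat y,y)$ equals the supremum over a fixed countable subset of $\hcY$. This holds if $\hcY$ is countable, or if it is a separable metric space and $\ell$ is lower semicontinuous in $\hat y$.

Let $N>n$ and $k=\min\{N,n+\lceil\sqrt n\rceil\}$. For $j=1,\dots,N$, take the window $Z_{j+1},\dots,Z_{j+k}$, with indices modulo $N$. Train a model $\hf^{(j)}$ on its first $n$ points with a fresh seed. Let $H_j$ be the average of $\bar\ell(Y)-\ell(\hf^{(j)}(X),Y)$ over its other $k-n$ points. For $\epsilon>0$ and an independent $\zeta\sim\mathrm{Unif}[0,1]$, put $\widehat L=N^{-1}\sum_i\bar\ell(Y_i)$ and
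\[
\hT_\epsilon=\indi\bigg\{\zeta<\big(\alpha-e^{-2N\epsilon^2}\big)\prod_{j=1}^N\Big(\frac{H_j+\epsilon}{(\widehat L-\tau)_++2\epsilon}\Big)^{1/k}\bigg\}.
\]
Overlapping windows avoid rounding $N/n$ down to an integer. See \citet{ACKW} for the removal of such rounding from U-statistic tail bounds.

\begin{Theorem}\label{thm:prop}
The black-box test $\hT_\epsilon$ is valid. Suppose that $P_X$ is nonatomic, that $n\to\infty$ with $N/n\to\lambda<\infty$, and that $R_P(\hf_n)$ converges in probability to a constant $r$, where $r<\tau<\bR_P$. Then
\[
\pi^*_{n,N}(\cA,P)\longrightarrow
\begin{cases}
\alpha,&\text{if }\lambda<1,\\[2pt]
\min\Big\{1,\ \alpha\Big(1+\dfrac{\tau-r}{\bR_P-\tau}\Big)^{\lambda}\Big\},&\text{if }\lambda\ge1\text{ and }N-n\to\infty .
\end{cases}
\]
In the second case, the limiting power of $\hT_\epsilon$ tends to this value as $\epsilon\to0$.
\end{Theorem}

\subsection{Two concrete examples}\label{sec:examples}
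Both examples use binary labels, the zero--one loss and nonatomic features, so that $\bR_P=1$.

\paragraph{Noisy labels.} Suppose the Bayes risk is $0.3$ and $\cA$ is consistent. Take $\tau=0.5$, $\alpha=0.05$ and $N=5n$. Here $R_P^{\max}=0.7$, so the right side of~\eqref{eq:LB} tends to $0.05\cdot2^5>1$ and gives no restriction. By Theorem~\ref{thm:prop}, the optimal power tends to $0.05\cdot1.4^5\approx0.27$.

\paragraph{Equal risk, unequal difficulty.} Let $X$ be uniform on $[0,1]^2$ and $Y=0$. The algorithm $\cA_{p,r}$ returns the constant classifier $1$ if some training point has first coordinate below $p$. Otherwise it returns $x\mapsto\indi\{x_2<r\}$. One minus the loss is a product of $m$ independent indicators, so~\eqref{eq:sigma} gives
\begin{equation}\label{eq:example}
1-R=(1-p)^n(1-r),\qquad\sigma^2=(1-R)^2\Big(\frac{n^2p}{1-p}+\frac r{1-r}\Big).
\end{equation}
Let $R<\tau\le1/2$. If $p=0$, the required sample size has order $(R/\Delta^2+n/\Delta)\log(1/\alpha)$. If $r=0$, then $np\ge R$ and $\sigma^2\asymp nR$, so it has order
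\[
\frac{n\tau}{\Delta^2}\log\frac1\alpha .
\]
Since $\sigma^2\le mR$ always holds, this is also the minimax order over all instances with gap $\Delta$. It exceeds the requirement implied by~\eqref{eq:LB} by a factor of order $\tau/\Delta$.

\section{The effect of algorithmic stability}\label{sec:stability}
Call $\cA$ \emph{$\gamma$-stable} at $(P,n)$ if, for each $j\le n$,
\[
\bbE\big[\big(\ell(\hf_n(X_m),Y_m)-\ell(\hf_n^{-j}(X_m),Y_m)\big)^2\big]\le\gamma^2,
\]
where $\hf_n^{-j}$ is trained with the same seed but without $Z_j$. \citet{LB} show that~\eqref{eq:LB} persists even if $\gamma$-stability is assumed, as long as $\gamma\ge2/\sqrt n$. We ask instead what a test gains when stability holds but has not been assumed.

\begin{Proposition}\label{prop:stable}
If $\cA$ is $\gamma$-stable, then $\sigma\le\frac12+n\gamma$. Hence, for $\alpha\le1/4$ and $\Delta>0$, the test $\TJ$ has power at least $1-\alpha$ once
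\[
N\ge C\Big(\frac{1+\min\{n^2\gamma^2,n\}}{\Delta^2}+\frac n\Delta\Big)\log\frac1\alpha .
\]
Conversely, let $\tau=1/2$ and $0<\Delta\le1/4$. For all $n$ and $\gamma\ge0$ there is a $\gamma$-stable classification instance with gap $\Delta$ on which every valid black-box test needs this many points, up to a universal constant, to reach power $1/2$.
\end{Proposition}
The test does not need to know $\gamma$. This is consistent with the hardness of certifying stability \citep{KB}, because the term $n/\Delta$ remains even at $\gamma=0$.

\section{Comparing two algorithms}\label{sec:compare}
\citet{LB} reduce comparison to evaluation. Given $\cA_0$ and $\cA_1$, consider the algorithm that returns both fitted models, with the loss $\frac12\big(1-\ell(\hat y_0,y)+\ell(\hat y_1,y)\big)$. Its risk is $(1-D)/2$, where $D=R_{P,n}(\cA_0)-R_{P,n}(\cA_1)$. Testing $D\le0$ is thus our problem with $\tau=1/2$ and $\Delta=D/2$, and the results of Section~\ref{sec:main} apply.

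For example, take binary classification with the zero--one loss and nonatomic $P_X$. The paired loss has $\bR_P=1$, so for $D>0$ every valid black-box test has power at most
\[
\alpha(1+D)^{N/n}.
\]
The corresponding bound of \citet{LB} has, up to terms of order $1/N$, the larger quantity $D/\bbE|2\bbP(Y=1\mid X)-1|$ in place of $D$. If the risks of both fitted models converge in probability to constants, our bound is asymptotically exact by Theorem~\ref{thm:prop}. By Corollary~\ref{cor:size}, the required sample size is $(\sigma^2/D^2+n/D)\log(1/\alpha)$ up to universal constants, where $\sigma$ is computed from the paired loss.

\section{Discussion}\label{sec:discussion}
Assumption-free inference on the risk of an algorithm costs the classical standard error $\sigma/\sqrt N$, plus a margin of order $n/N$ for behavior that the sample has not revealed.

Three questions remain. First, we have not computed $C_0$. Our proof would give a large value, and $\TJ$ makes $(N+1)N^4$ calls to $\cA$, so a practical version needs further work. Second, the two sides of Corollary~\ref{cor:size} differ by the factor $\eta^2$, which matters when $\tau$ is close to $\bR_P$. Third, we do not know the exact optimal power in general when $N/n$ is bounded and $R_P(\hf_n)$ does not concentrate.

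\appendix
\section{Proofs: hardness results}
The following notation is used in all the proofs. Let $h(z_1,\dots,z_m)\in[0,1]$ be the loss from training on $n$ of the points and testing on the remaining one, averaged over the seed and over all $m!$ orderings. Then $h$ is symmetric and $\bbE h(Z_1,\dots,Z_m)=R$. Put
\[
g(z)=\bbE h(z,Z_2,\dots,Z_m)-R,\qquad g_i=g(Z_i),\qquad\kappa=\frac Nm,\qquad s^2=N\,\bbE g_1^2 .
\]
Then $|g|\le1$ and $mg=\sum_jg^{[j]}$, so that
\begin{equation}\label{eq:s}
s=\kappa\sigma/\sqrt N,\qquad s^2\le\kappa/4 .
\end{equation}

\subsection{Key lemma: quantiles of bounded sums}
The next lemma is a form of the standard quantile coupling inequality \citep{MZ}, with some slack that we will use later.
\begin{Lemma}\label{lem:quantile}
Let $W$ be a sum of independent centered variables bounded by $1$ in absolute value, and let $\Var W=s^2$. For all $a\in\bbR$ and $u\ge1+|a|$,
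\[
\bbP(W>as+Cu^2)\le\bPhi(a)-\frac{e^{-2u^2}}{1+s}.
\]
\end{Lemma}
\begin{proof}
We use Cram\'er's moderate deviation theorem in the following form. There is a universal $A\ge1$ such that, if $s\ge A(1+|t|)$, then
\begin{equation}\label{eq:cramer}
\Big|\log\frac{\bbP(W>ts)}{\bPhi(t)}\Big|\vee\Big|\log\frac{\bbP(W\le ts)}{\Phi(t)}\Big|\le\frac{A(1+|t|)^3}{s}.
\end{equation}
This follows from \citet[Theorem 1]{feller} for the smaller tail, and from the Berry--Esseen theorem for the larger.

It suffices to treat $u=1+|a|$. We first show that $\bbP(W>as+Cu^2)\le\bPhi(a)$. Let $K=96A$. If $s\ge Ku$, put $d=Ku^2/s\le u$. The derivative of $\logit\Phi(t)$ is at least $(1+|t|)/3$. By~\eqref{eq:cramer},
\[
\logit\bbP(W\le(a+d)s)\ge\logit\Phi(a)+\frac{du}6-\frac{2A(2u)^3}s=\logit\Phi(a),
\]
as required. If $s<Ku$, Bernstein's inequality gives $\bbP(W>\sqrt2us+u^2)\le e^{-u^2}\le\bPhi(a)$, and $\sqrt2us+u^2\le as+(3K+1)u^2$.

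Now apply this bound at $a'=a+1/(1+s)$. We have $a's\le as+1$ and $1+|a'|\le2u$, and
$\bPhi(a)-\bPhi(a')\ge\Phi'(u)/(1+s)\ge e^{-2u^2}/(1+s)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:limits}(a)}
Write $\pi$ for the power of $\hT$ at $(\cA,P)$. Fix $w$ as in the definition of $\bR_P$, with $r_w=\bbE\ell(w(Z),Y)>\tau_*$. Fix $p\in(0,1)$ such that $\theta=(1-p)^n$ satisfies $\theta R+(1-\theta)r_w>\tau_*$. We will show that
\begin{equation}\label{eq:goal}
\pi\le\alpha(1-p)^{-N}.
\end{equation}
Letting $\theta\uparrow(r_w-\tau_*)/(r_w-R)$, and then $r_w\to\bR_P$, gives~\eqref{eq:a}. We may assume $1-p\ge\alpha^{1/N}$, since otherwise~\eqref{eq:goal} is trivial.

\paragraph{Step 1: choosing a rare point.}
For $z=(x,y)$ let
\[
F(z)=\theta\,\bbE\ell(\hf_n(x),y)+(1-\theta)\ell(w(z),y),
\]
so that $\bbE F(Z)>\tau_*$. Say that $z$ is \emph{visited} if it occurs in $\cD_N$ or in a data set queried during the run of $\hT(\cA,\cD_N)$. By Lemma 1 of \citet{LB}, for each $\epsilon>0$ only finitely many points are visited with probability at least $\epsilon$. Choose $z_*=(x_*,y_*)$ outside this finite set; in particular $P(\{z_*\})<\epsilon$. If $P_X$ is nonatomic, the set $\{z:F(z)\ge\bbE F(Z)\}$ has positive probability and is therefore infinite. In that case we choose $z_*$ in this set.

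\paragraph{Step 2: constructing a new algorithm and distribution.}
Draw a pool $Z_1^*,\dots,Z_M^*$ i.i.d.\ from $P$, with empirical distribution $P_M$. Define a model $f_*$ by $f_*(X_k^*)=w(Z_k^*)$ for each $k$. In the nonatomic case, also set $f_*(x_*)=w(z_*)$. Let $f_*$ be constant elsewhere. This is almost surely well defined, because ties among these features occur only at atoms of $P_X$, where $w$ ignores the label. Put
\[
P'=(1-p)P_M+p\,\delta_{z_*},\qquad
\cA'(\cD;\xi)=\begin{cases}f_*,&z_*\in\cD,\\ \cA(\cD;\xi),&z_*\notin\cD.\end{cases}
\]

\paragraph{Step 3: verifying the risk.}
Define $F_M$ like $F$, but with the training set drawn from $P_M$ and with $f_*(x)$ in place of $w(z)$. With probability $1-\theta$, a training set from $P'$ includes a draw from the component $\delta_{z_*}$, and $\cA'$ returns $f_*$. Otherwise it is a sample from $P_M$, on which $\cA'$ agrees with $\cA$ except with probability at most $nP_M(\{z_*\})$. Hence
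\[
R_{P',n}(\cA')\ge(1-p)\int F_M\,dP_M+pF_M(z_*)-nP_M(\{z_*\}).
\]
Let $M\to\infty$. By the law of large numbers for bounded V-statistics, $\int F_M\,dP_M\to\bbE F(Z)$ and $P_M(\{z_*\})\to P(\{z_*\})$ in probability. In the nonatomic case we also have $F_M(z_*)\to F(z_*)\ge\bbE F(Z)$, so the right side has limit at least $\bbE F(Z)>\tau$. In the other case we drop the term $pF_M(z_*)$. The limit is then at least $(1-p)\bbE F(Z)-n\epsilon$, which exceeds $\tau$ for small $\epsilon$, because $(1-p)\bbE F(Z)>\alpha^{1/N}\tau_*=\tau$. In both cases $(\cA',P')$ lies in $H_0$ with probability tending to one.

\paragraph{Step 4: comparing the two runs.}
Let $\phi(\cD)$ be the probability, over the seeds, that $\hT(\cA,\cD)$ returns $1$ without visiting $z_*$. Any such run is unchanged if $\cA$ is replaced by $\cA'$. So whenever $(\cA',P')$ lies in $H_0$, validity gives
\[
\alpha\ge\int\phi\,d(P')^N\ge(1-p)^N\int\phi\,dP_M^N .
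\]
The last integral converges in probability to $\int\phi\,dP^N\ge\pi-\epsilon$. Letting $\epsilon\to0$ proves~\eqref{eq:goal}.

\paragraph{Step 5: the case $N<n$.}
Let $P_X$ be nonatomic. Now take $P'=P_M$. Let $\cA'$ return $f_*$ on data sets that contain at least $n$ distinct pool points, and agree with $\cA$ otherwise. Then $R_{P_M,n}(\cA')\ge R_{P_M}(f_*)-n^2/M$, which tends to $r_w>\tau$ in probability.

Sample $N$ indices from the pool and run $\hT$ on $\cA$ with the resulting data. Given the indices, the data and the seeds, the run visits a fixed finite set, while the unsampled pool points are i.i.d.\ from the nonatomic $P$. Almost surely none of them is visited. Every query then contains at most $N<n$ distinct pool points, so the run on $\cA'$ is identical. Thus $\bbP_{P_M}(\hT(\cA,\cD_N)=1)\le\alpha$ with probability tending to one. The left side converges in probability to $\pi$, so $\pi\le\alpha$. \qed

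\subsection{Proof of Theorem~\ref{thm:limits}(b)}
Let $u=1+|q_\alpha|+|q_\beta|$ and $K=C_1/6$, where $K\ge1$ is chosen below. By~\eqref{eq:s}, the condition~\eqref{eq:b} implies
\[
0<\kappa\Delta\le(q_\alpha+q_\beta)s-2Ku^2 .
\]
In particular $s>2Ku$. Put $\mu=q_\alpha+q_\beta-Ku^2/s\in(0,u]$ and $t=\mu/s\le1/2$. Define $P'$ by $dP'=(1+tg)\,dP$.

\paragraph{Step 1: verifying the risk.}
Let $v=m\bbE g_1^2=s^2/\kappa\le1/4$. Write $\prod_{i=1}^m(1+tg_i)=1+t\sum_{i=1}^mg_i+B$. Under $P$ the three terms are orthogonal, so
\[
\bbE B^2=(1+t^2v/m)^m-1-t^2v\le t^4v^2 .
\]
Multiplying the product by $h$ and taking expectations gives $R_{P',n}(\cA)\ge R+tv-t^2v$. Therefore
\[
\kappa(R_{P',n}(\cA)-R)\ge\mu s-\mu^2\ge(q_\alpha+q_\beta)s-(K+1)u^2\ge\kappa\Delta,
\]
and $(\cA,P')$ lies in $H_0$.

\paragraph{Step 2: bounding the power.}
Let $S=t^{-1}\sum_{i=1}^N\log(1+tg_i)$. Its $i$th summand is at most $3/2$ in absolute value, and equals $g_i-tg_i^2/2+\mathcal O(t^2g_i^2)$. Hence
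\[
\bbE_PS=-\mu s/2+\mathcal O(u^2),\qquad\bbE_{P'}S=\mu s/2+\mathcal O(u^2).
\]
Under either distribution $\Var S=s^2(1+\mathcal O(t))$, so the standard deviation is $s+\mathcal O(u)$. None of these implied constants depends on $K$. Apply Lemma~\ref{lem:quantile} to $(S-\bbE_{P'}S)/3$ with $a=-q_\alpha$, and to $(\bbE_PS-S)/3$ with $a=-q_\beta$. For a universal $C'$ this gives
\begin{align*}
\bbP_{P'}(S\le\theta_0)&>\alpha,&\theta_0&=\mu s/2-q_\alpha s+C'u^2,\\
\bbP_P(S<\theta_1)&<1-\beta,&\theta_1&=-\mu s/2+q_\beta s-C'u^2.
\end{align*}
Choose $K>2C'$, so that $\theta_1-\theta_0=(K-2C')u^2>0$. The test $\hT(\cA,\cdot)$ has level $\alpha$ under $P'$, and the likelihood ratio of $P^N$ to $(P')^N$ is $e^{-tS}$. By the Neyman--Pearson lemma, its power is at most $\bbP_P(S\le\theta_0)<1-\beta$. \qed

\section{Proofs: the jackknife test}
In this section $N\ge3m$ and $m\ge2$, and $h$ may be any symmetric kernel with values in $[0,1]$. Let $U$ be the average of $h$ over all $m$-subsets of $Z_1,\dots,Z_N$. Let $U^{(-i)}$ be the average over the subsets that omit $i$. Define
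\[
\delta_i=\kappa(U-U^{(-i)}),\qquad J=\|\delta\|,\qquad W=\sum_{i=1}^Ng_i,\qquad V=\kappa(U-R)-W,
\]
where $\|\cdot\|$ is the Euclidean norm. Theorem~\ref{thm:jack} will follow from the next inequality.

\begin{Theorem}\label{thm:U}
For all $a,b\in\bbR$, with $u=1+|a|+|b|$,
\[
\bbP\big(\kappa(U-R)+b(J-s)>as+Cu^2\big)\le\bPhi(a)-\frac{e^{-2u^2}}{2(1+s)} .
\]
\end{Theorem}
The unknown $s$ cancels from the event when $b=-a$. Like \citet{MP}, we control a variance estimate through a self-bounding property. We gain a factor of $m$ by bounding the second differences of $U$ jointly, using orthogonality, instead of one at a time.

\subsection{Key lemma: deleting a point from the jackknife}
Fix the data. Let $S$ be a uniformly random $m$-subset of $\{1,\dots,N\}$, and let $\varphi(S)=h((Z_i)_{i\in S})$. In this subsection, expectations are over $S$ alone. Since $\bbP(i\in S)=1/\kappa$,
\[
\delta_i=\bbE[\varphi\mid i\in S]-\bbE[\varphi\mid i\notin S]\in[-1,1].
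\]
For $i\ne j$, let $\delta_i^{(j)}$ be the same difference with both terms also conditioned on $j\notin S$. It does not depend on $Z_j$.

\begin{Lemma}\label{lem:slice}
We have $\|\delta\|^2\le\kappa$. Moreover, for $x\in[-1,1]^N$, let $\rho=\|\delta-x\|$ and $\rho_j=\big(\sum_{i\ne j}(\delta_i^{(j)}-x_i)^2\big)^{1/2}$. Then
\[
\rho_j\le\rho+4/\sqrt\kappa\quad\text{for all }j,\qquad\sum_{j=1}^N(\rho-\rho_j)^2\le64 .
\]
\end{Lemma}
\begin{proof}
\emph{First differences.} Let $I_i=\indi\{i\in S\}$ and $p=m/N$. Then $\Cov(\varphi,I_i)=p(1-p)\delta_i$. Since $\sum_iI_i$ is constant, $\sum_i\delta_i=0$. Hence
\[
\Cov\Big(\varphi,\sum_i\delta_iI_i\Big)=p(1-p)\|\delta\|^2,\qquad
\Var\Big(\sum_i\delta_iI_i\Big)=p(1-p)\frac N{N-1}\|\delta\|^2 .
\]
The Cauchy--Schwarz inequality and $\Var\varphi\le1/4$ give
\begin{equation}\label{eq:first}
\|\delta\|^2\le N/m .
\end{equation}
This argument needs only $1\le m\le N/2$ and $0\le\varphi\le1$.

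\emph{Second differences.} For $i\ne j$, let $A_{ab}=\bbE[\varphi\mid I_i=a,I_j=b]$ and $\Gamma_{ij}=A_{11}-A_{01}-A_{10}+A_{00}$. Fix $j$ and apply~\eqref{eq:first} conditionally on $I_j=1$ and on $I_j=0$. This gives
\begin{equation}\label{eq:col}
\sum_{i:\,i\ne j}\Gamma_{ij}^2\le2\,\frac{N-1}{m-1}+2\,\frac{N-1}m\le6\kappa .
\end{equation}
Next, let $p_{ab}=\bbP(I_i=a,I_j=b)$ and $\chi_{ij}=(-1)^{I_i+I_j}/p_{I_iI_j}$. Then $\bbE[\chi_{ij}\mid I_i]=0$ and $\Gamma_{ij}=\bbE[(\varphi-\frac12)\chi_{ij}]$. Because $|S|$ is fixed, $\sum_{j\ne i}\chi_{ij}$ is a function of $I_i$, and so it vanishes.

Consider the Gram matrix of $(\chi_{ij})_{i<j}$. Its entries are $\omega_0$, $\omega_1$ or $\omega_2$, according as the two pairs are equal, share one index or are disjoint. The identity $\sum_{j\ne i}\chi_{ij}=0$ yields
\[
\omega_0+(N-2)\omega_1=0,\qquad2\omega_1+(N-3)\omega_2=0 .
\]
Each row thus has absolute sum $\omega_0+2(N-2)|\omega_1|+\binom{N-2}2|\omega_2|=4\omega_0$, which bounds the operator norm. Also $\omega_0=\sum_{a,b}1/p_{ab}\le4/p_{11}\le8\kappa^2$. Therefore
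\begin{equation}\label{eq:frob}
\sum_{i<j}\Gamma_{ij}^2\le4\omega_0\,\bbE(\varphi-\tfrac12)^2\le8\kappa^2 .
\end{equation}

\emph{Conclusion.} Conditioning on $I_j$ shows that
\[
M_{ij}:=\delta_i-\delta_i^{(j)}=\frac{m-1}{N-1}(A_{11}-A_{10})-\frac m{N-1}(A_{01}-A_{00}).
\]
Hence $|M_{ij}|\le|\Gamma_{ij}|/\kappa+1/(N-1)$. Set $M_{jj}=0$. By~\eqref{eq:col} and~\eqref{eq:frob},
\[
\sum_iM_{ij}^2\le16/\kappa,\qquad\sum_{i,j}M_{ij}^2\le36 .
\]
Let $e=\delta-x$ and $\rho_j'=(\rho^2-e_j^2)^{1/2}\le\rho$. The triangle inequality gives $(\rho_j-\rho_j')^2\le\sum_iM_{ij}^2$, which proves the bound on $\rho_j$. If $\rho>0$, then $\rho-\rho_j'\le e_j^2/\rho\le2|e_j|/\rho$. So $\sum_j(\rho-\rho_j')^2\le4$, and this also holds if $\rho=0$. Hence $\sum_j(\rho-\rho_j)^2\le(2+6)^2$.
\end{proof}

\subsection{Concentration of the remainder and of the jackknife}
\begin{Lemma}\label{lem:conc}
Let $\rho^2=\sum_i(\delta_i-g_i)^2$. Then $\bbE e^{c\rho^2}\le4$, and for all $y\ge0$,
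\[
\bbP(|V|>y)\le Ce^{-cy},\qquad\bbP(|J-s|>y)\le Ce^{-cy^2}.
\]
\end{Lemma}
\begin{proof}
Write $\Ent(F)=\bbE[F\log F]-\bbE F\log\bbE F$. Let $G$ be a bounded function of the data, and let $G_j$ be bounded and not depend on $Z_j$. The modified logarithmic Sobolev inequality \citep[Theorem 6.6]{BLM} states that $\Ent(e^{\lambda G})\le\sum_j\bbE[e^{\lambda G}\psi(\lambda(G_j-G))]$ for all real $\lambda$, where $\psi(t)=e^t-1-t$. Since $\psi(t)\le t^2$ for $t\le1$,
\begin{equation}\label{eq:lsi}
\Ent(e^{\lambda G})\le\lambda^2\,\bbE\Big[e^{\lambda G}\sum_j(G-G_j)^2\Big]\quad\text{if }\lambda(G_j-G)\le1\text{ for all }j.
\end{equation}

\emph{Step 1: the mean of $\rho^2$.} By the decomposition of \citet{hoeffding}, $\Var U=\sum_{k=1}^mw_k\binom mk/\binom Nk$. Here the weights $w_k\ge0$ do not depend on $N$, $\sum_kw_k=\Var h\le1/4$, and $w_1=s^2/\kappa$. Since $U$ is the average of the $U^{(-i)}$, we have $\bbE(U-U^{(-i)})^2=\Var U^{(-i)}-\Var U$. Also $\bbE[\delta_i\mid Z_i]=g_i$. Thus
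\[
\bbE\rho^2=N\bbE\delta_1^2-s^2=\kappa^2\sum_{k=1}^mw_k\frac{kN}{N-k}\frac{\binom mk}{\binom Nk}-s^2
\le\frac{\kappa w_1}{N-1}+\frac32\sum_{k\ge2}k\kappa^{2-k}w_k\le1,
\]
where we used $\binom mk/\binom Nk\le\kappa^{-k}$ and $\kappa\ge3$.

\emph{Step 2: an exponential moment for $\rho^2$.} Use Lemma~\ref{lem:slice} with $x_i=g_i$; then $\rho_j$ does not depend on $Z_j$. Let $r=\rho\wedge\sqrt\kappa$, $r_j=\rho_j\wedge\sqrt\kappa$, $G=1+r^2$ and $G_j=1+r_j^2$. The lemma gives $G_j-G\le(4/\sqrt\kappa)(2\sqrt\kappa)=8$ and $r+r_j\le2r+3$, and hence
\[
\sum_j(G-G_j)^2\le64(2r+3)^2\le1152\,G .
\]
Let $\Psi(\lambda)=\log\bbE e^{\lambda G}$. For $0<\lambda\le1/8$, \eqref{eq:lsi} gives $(\Psi(\lambda)/\lambda)'\le1152\,\Psi'(\lambda)$. Integrating, and using $\bbE G\le2$, we get $\Psi(\lambda)/\lambda\le2+1152\,\Psi(\lambda)$. At $\lambda_0=1/2304$ this yields $\bbE e^{\lambda_0G}\le e^{4\lambda_0}\le2$. In particular, $\bbP(\rho^2>\kappa)\le2e^{-\lambda_0\kappa}$.

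To remove the truncation, let $c_0=\lambda_0/6$. We have $\rho^2\le2\kappa+2\sum_ig_i^2$, and $e^t\le1+2t$ on $[0,1]$. So $\bbE e^{2c_0\rho^2}\le e^{4c_0\kappa+8c_0s^2}\le e^{\lambda_0\kappa}$ by~\eqref{eq:s}. By the Cauchy--Schwarz inequality,
\[
\bbE e^{c_0\rho^2}\le2+\big(\bbP(\rho^2>\kappa)\,\bbE e^{2c_0\rho^2}\big)^{1/2}\le4 .
\]

\emph{Step 3: the remainder.} We follow the exponential Efron--Stein argument \citep[Chapter 6]{BLM}. The variable $V_j=\kappa(U^{(-j)}-R)-\sum_{i\ne j}g_i$ does not depend on $Z_j$, and $V-V_j=\delta_j-g_j\in[-2,2]$. Let $\lambda^2\le c_0/2$. By~\eqref{eq:lsi} and the duality formula for entropy,
\[
\Ent(e^{\lambda V})\le\lambda^2\bbE[\rho^2e^{\lambda V}]\le\frac{\lambda^2}{c_0}\Big(\Ent(e^{\lambda V})+\bbE e^{\lambda V}\log\bbE e^{c_0\rho^2}\Big).
\]
So $\Ent(e^{\lambda V})\le(2\lambda^2/c_0)(\log4)\,\bbE e^{\lambda V}$. Since $\bbE V=0$, integrating as in Step 2 gives $\bbE e^{\lambda V}\le4$ at $\lambda=\pm\sqrt{c_0/2}$. The tail bound for $V$ follows.

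\emph{Step 4: the jackknife.} Let $\tilde s=(\sum_ig_i^2)^{1/2}$ and $d=|\tilde s-s|$, so that $|J-s|\le\rho+d$. By Bernstein's inequality, $|\tilde s^2-s^2|\le\sqrt{2t}\,s+t$ with probability at least $1-2e^{-t}$. Since $|\tilde s^2-s^2|\ge(d^2+ds)/2$, this event forces $d\le3\sqrt t$. Together with Step 2, this proves the last claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:U}}
A union bound over Lemmas~\ref{lem:quantile} and~\ref{lem:conc} would lose a term of order $\log(1+s)$. We avoid this with a weighted version of the concentration inequality method of \citet{CS}.

\paragraph{Step 1: anti-concentration.}
Let $I$ be an interval of length one. Let $G\ge0$ be bounded, and let $G_i$ be bounded and not depend on $Z_i$. We claim that
\begin{equation}\label{eq:anti}
\bbE[G\,\indi\{W\in I\}]\le\frac{5Q}{1+s},\qquad\text{where }Q^2=\bbE\Big[G^2+\sum_i(G-G_i)^2\Big].
\end{equation}
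Let $f$ be the continuous function that has slope one within distance one of $I$, is constant on either side, and satisfies $|f|\le3/2$. By independence, $\bbE[g_if(W-g_i)G_i]=0$. Therefore
\[
\bbE[Wf(W)G]=\sum_i\bbE\big[g_i\big(f(W)-f(W-g_i)\big)G\big]+\sum_i\bbE\big[g_if(W-g_i)(G-G_i)\big].
\]
By the Cauchy--Schwarz inequality, the left side and the last sum are each at most $\frac32sQ$ in absolute value. The product $g_i(f(W)-f(W-g_i))$ is nonnegative, and equals $g_i^2$ when $W\in I$. Since $\Var(\sum_ig_i^2)\le s^2$, the first sum is at least
\[
\bbE\Big[G\,\indi\{W\in I\}\sum_ig_i^2\Big]\ge s^2\,\bbE[G\,\indi\{W\in I\}]-sQ .
\]
So $s\,\bbE[G\,\indi\{W\in I\}]\le4Q$. Adding the bound $\bbE[G\,\indi\{W\in I\}]\le Q$ proves~\eqref{eq:anti}.

\paragraph{Step 2: the nonlinear terms.}
Let $\Xi=V+b(J-s)$. By Lemma~\ref{lem:conc}, $\bbP(\Xi>y)\le Ce^{-cy}$ for $y\ge b^2$. Let $J_j^2=\sum_{i\ne j}(\delta_i^{(j)})^2$ and $\Xi_j=V_j+b(J_j-s)$, which does not depend on $Z_j$. Lemma~\ref{lem:slice} with $x=0$ gives $\sum_j(J-J_j)^2\le64$. Hence, with $\rho$ as in Lemma~\ref{lem:conc},
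\[
|\Xi-\Xi_j|\le2+8|b|\le8u,\qquad\sum_j(\Xi-\Xi_j)^2\le2\rho^2+128b^2 .
\]
For $y\ge18u^2$, take $G=1\wedge(\Xi-y+1)_+$ and $G_j=1\wedge(\Xi_j-y+1)_+$. All of these vanish unless $\Xi>y/2$. Since $\bbE\rho^4\le C$,
\[
Q^2\le\bbE\big[(1+2\rho^2+128b^2)\indi\{\Xi>y/2\}\big]\le Cu^2e^{-cy}.
\]
By~\eqref{eq:anti}, every interval $I$ of length one therefore satisfies
\begin{equation}\label{eq:joint}
\bbP(W\in I,\ \Xi>y)\le\frac{Cue^{-cy}}{1+s}.
\end{equation}

\paragraph{Step 3: summing over intervals.}
Let $\theta=as+Cu^2$ be the threshold in Lemma~\ref{lem:quantile}, and let $y=Ku^2$ with $K\ge18$. By that lemma and~\eqref{eq:joint},
\begin{align*}
\bbP(W+\Xi>\theta+y)&\le\bbP(W>\theta)+\sum_{k\ge0}\bbP(\theta-k-1<W\le\theta-k,\ \Xi>y+k)\\
&\le\bPhi(a)-\frac{e^{-2u^2}}{1+s}+\frac{Cue^{-cKu^2}}{1+s}.
\end{align*}
For a large universal $K$, the last numerator is at most $e^{-2u^2}/2$ for all $u\ge1$. Since $W+\Xi=\kappa(U-R)+b(J-s)$, the theorem follows. \qed

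\subsection{Proof of Theorem~\ref{thm:jack}}
The test makes finitely many calls to $\cA$, so it is a black-box test. If $N<3m$, it is trivially valid. In that case $\kappa\Delta<3$ and $s<1$, so~\eqref{eq:power} cannot hold once $C_1\ge4$. Assume from now on that $N\ge3m$.

\paragraph{Step 1: the Monte Carlo error.}
Let $a,b,u$ be as in Theorem~\ref{thm:U}. Given the data, $\hR$ and $\hR^{(-i)}$ are averages of $N^4$ independent variables in $[0,1]$, with means $U$ and $U^{(-i)}$. By Hoeffding's inequality, all $N+1$ errors are at most $2uN^{-3/2}$, except with probability
\[
2(N+1)e^{-8Nu^2}\le\frac{e^{-2u^2}}{2(1+s)} .
\]
When the errors are this small, $\kappa|\hR-U|\le u$ and $|\kappa\,\se-J|\le2u$, because $\kappa\le N/2$. Apply Theorem~\ref{thm:U} to $h$ and to $1-h$, which have the same $J$ and $s$. For a universal $C_2$ and either choice of sign, we obtain
\begin{equation}\label{eq:final}
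\bbP\big(\pm\kappa(\hR-R)+b(\kappa\,\se-s)>as+C_2(1+a^2+b^2)\big)\le\bPhi(a).
\end{equation}

\paragraph{Step 2: validity.}
Set $C_0=2C_2$. If $R\ge\tau$ and $\TJ=1$, then $\kappa(R-\hR)-q_\alpha\kappa\,\se>C_0(1+q_\alpha^2)$. By~\eqref{eq:final} with the minus sign, $a=q_\alpha$ and $b=-q_\alpha$, this has probability at most $\alpha$.

\paragraph{Step 3: power.}
Take $C_1>C_0+C_2$. If~\eqref{eq:power} holds and $\TJ=0$, then
\[
\kappa(\hR-R)+q_\alpha(\kappa\,\se-s)\ge\kappa\Delta-q_\alpha s-C_0(1+q_\alpha^2)>q_\beta s+C_2(1+q_\alpha^2+q_\beta^2).
\]
By~\eqref{eq:final} with the plus sign, $a=q_\beta$ and $b=q_\alpha$, this has probability at most $\beta$. \qed

\section{Additional proofs}
\subsection{Proof of Corollary~\ref{cor:size}}
Let $L=\log(1/\alpha)$. For $\alpha\le1/4$ we have $q_\alpha^2\asymp L$, $L>1$ and $\log\frac1{2\alpha}\ge L/2$. The first claim is Theorem~\ref{thm:jack} with $\beta=\alpha$.

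For the converse, we first show that
\begin{equation}\label{eq:linear}
N\Delta\ge n\eta L/8 .
\end{equation}
If $P_X$ is nonatomic, \eqref{eq:a} gives $L/2\le N\Delta/(n\eta)$, which suffices. Otherwise, regard the test as a test on $N'=\max\{N,\lceil4L/\eta\rceil\}$ points that ignores the extra ones. At this sample size, $\tau_*-\tau\le2L/N'\le\eta/2$. So~\eqref{eq:a} gives
\[
\frac L2\le\frac{N'}n\cdot\frac{\Delta+2L/N'}{\eta/2}.
\]
Since $n\eta>40$, this implies $N'\Delta\ge n\eta L/8$. If $N'>N$, then $N'\Delta\le5L/\eta$, which contradicts $n>40/\eta^2$. So $N'=N$, and~\eqref{eq:linear} holds.

Now Theorem~\ref{thm:limits}(b) with $\beta=1/2$, followed by~\eqref{eq:linear}, gives
\[
q_\alpha\frac\sigma{\sqrt N}<\Delta+C_1(1+q_\alpha^2)\frac mN\le\frac{C\Delta}\eta .
\]
Hence $N\ge c\eta^2L\sigma^2/\Delta^2$. Combining this with~\eqref{eq:linear} completes the proof. \qed

\subsection{Proof of Corollary~\ref{cor:envelope}}
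Let $L=1+q_\alpha^2$ and $x_0=\sqrt N\Delta/\sigma-q_\alpha$. The claimed error is $CL/s$, so we may assume $s\ge6C_1L$. Theorems~\ref{thm:limits}(b) and~\ref{thm:jack} say that, for real $x$,
\begin{align*}
x-x_0\ge C_1(L+x^2)/s&\ \Longrightarrow\ \pi^*_{n,N}(\cA,P)\le\Phi(x),\\
x_0-x\ge C_1(L+x^2)/s&\ \Longrightarrow\ \bbP(\TJ=1)\ge\Phi(x).
\end{align*}
Let $d(y)=C_1(3L+2y^2)/s$, and let $x_1>0$ solve $d(x_1)=1$. Then $x_1^2\ge s/(4C_1)>L$, so $x_0>-x_1$. If $|y|\le x_1$ and $x=y\pm d(y)$, then $C_1(L+x^2)/s\le d(y)$, and
\[
|\Phi(x)-\Phi(y)|\le d(y)\sup_{|t-y|\le1}\Phi'(t)\le CL/s .
\]
If $x_0\le x_1$, taking $y=x_0$ proves the result. If $x_0>x_1$, take $y=x_1$ in the second implication. Since $\bPhi(x_1)\le x_1^{-2}\le C/s$, both powers and $\Phi(x_0)$ then lie in $[1-CL/s,1]$. \qed

\subsection{Proof of Theorem~\ref{thm:prop}}
\paragraph{Step 1: validity.}
We use the generalized H\"older inequality of \citet{finner}: if $F_1,\dots,F_N\ge0$ are functions of independent variables, and each variable enters at most $k$ of the functions, then $\bbE\prod_jF_j^{1/k}\le\prod_j(\bbE F_j)^{1/k}$.

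Let $(\cA,P)$ be any pair in $H_0$, and let $L=\bbE\bar\ell(Y)$. Then $H_j\ge0$ and $\bbE H_j=L-R\le L-\tau$. Each data point enters $k$ windows and each seed enters one, so
\[
\bbE\prod_{j=1}^N\Big(\frac{H_j+\epsilon}{L-\tau+\epsilon}\Big)^{1/k}\le1 .
\]
By Hoeffding's inequality, $(\widehat L-\tau)_++2\epsilon\ge L-\tau+\epsilon$ except with probability $e^{-2N\epsilon^2}$. If $\alpha>e^{-2N\epsilon^2}$, the rejection probability is therefore at most $e^{-2N\epsilon^2}+(\alpha-e^{-2N\epsilon^2})=\alpha$. Otherwise the test never rejects.

\paragraph{Step 2: the limiting power.}
Since $R_{P,n}(\cA)\to r$, the upper bounds follow from Theorem~\ref{thm:limits}(a). For $\lambda<1$, rejecting at random with probability $\alpha$ attains the bound.

Now let $N-n\to\infty$. Since $P_X$ is nonatomic, $\bR_P=L$. Indeed, for any $t>0$ we may let $w(x,y)$ be the first element of the countable set whose loss exceeds $\bar\ell(y)-t$. Since $k-n\to\infty$, we have $H_1\to\bR_P-r$ in probability. The variables $\log(H_j+\epsilon)$ are bounded and identically distributed, so their average tends to $\log(\bR_P-r+\epsilon)$ in $L^1$. Also $\widehat L\to\bR_P$ in probability and $N/k\to\lambda$. By bounded convergence, the power of $\hT_\epsilon$ tends to
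\[
\min\Big\{1,\ \alpha\Big(\frac{\bR_P-r+\epsilon}{\bR_P-\tau+2\epsilon}\Big)^\lambda\Big\}.
\]
Letting $\epsilon\to0$ completes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:stable}}
For $j\le n$, the loss of $\hf_n^{-j}$ is independent of $Z_j$. So $g^{[j]}(Z_j)$ is the centered version of
\[
\bbE\big[\ell(\hf_n(X_m),Y_m)-\ell(\hf_n^{-j}(X_m),Y_m)\mid Z_j\big],
\]
and has $L^2$ norm at most $\gamma$. The norm of $g^{[m]}$ is at most $1/2$. Hence $\sigma\le\frac12+n\gamma$. Since also $\sigma^2\le m/4$, Corollary~\ref{cor:size} gives the sufficient sample size.

For the converse, let $R=\frac12-\Delta\in[\frac14,\frac12)$. Take the algorithm $\cA_{p,r}$ of Section~\ref{sec:examples} with $p=\min\{\gamma^2,1/(4n)\}$. Since $(1-p)^n\ge3/4\ge1-R$, we can choose $r\in[0,1)$ to make its risk equal to $R$. Removing a training point changes the model with probability at most $p$, so the algorithm is $\gamma$-stable. By~\eqref{eq:example}, $\sigma^2\ge(n^2p+r)/4$. Moreover, $n^2p+r\ge np+r\ge R\ge1/4$. Thus $\sigma^2\ge c(1+\min\{n^2\gamma^2,n\})$, and Corollary~\ref{cor:size} applies with $\eta=1/2$. \qed

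\end{document}
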